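\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,parskip}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{alphaproposition}[alphatheorem]{Proposition}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\hochschild{HH}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\source{s}
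\DeclareMathOperator\target{t}
\DeclareMathOperator\tr{tr}
\newcommand\field{\mathbf{k}}
\newcommand\dv{\mathbf{d}}
\newcommand\U{\mathcal{U}}
\newcommand\OO{\mathcal{O}}
\newcommand\Rep{\mathrm{R}}
\newcommand\Repst{\mathrm{R}^{\theta\text{-}\mathrm{st}}}
\newcommand\group{\mathrm{G}_{\mathbf{d}}}
\newcommand\moduli{\mathrm{M}^{\theta\text{-}\mathrm{st}}(Q,\mathbf{d})}
\newcommand\derived{\mathbf{D}^{\mathrm{b}}}
\newcommand\tangent{\mathrm{T}}

\title{Paths and global sections for quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Belmans, Brecan, Franzen and Reineke showed that, under ample stability,
  the path algebra of an acyclic quiver is the endomorphism algebra
  of the universal representation on its moduli space.
  We give a one-page proof, valid in every characteristic.
  It extends an endomorphism to a matrix of polynomials,
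  and determines that matrix by letting diagonal matrices and permutation matrices act.
  We also show that ample stability is necessary,
  and we recover the applications to vector fields and admissible embeddings,
  including the conjectured compatibility of Lie brackets.
\end{abstract}

\tableofcontents

\section{Introduction}
A morphism between universal bundles on a quiver moduli space
is a rule which turns a stable representation into a matrix,
compatibly with change of basis.
Multiplying the matrices along a path is such a rule.
We will show, by comparing coefficients,
that in good situations these products span all the rules there are.

Let~$Q$ be an acyclic quiver,
let~$\dv$ be an indivisible dimension vector with positive entries,
and let~$\theta$ be a stability parameter.
The moduli space~$X=\moduli$ of stable representations
carries a universal representation~$\U=\bigoplus_{i\in Q_0}\U_i$.
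The paths from~$i$ to~$j$ are a basis of~$e_j\field Qe_i$,
and a path~$p=a_\ell\cdots a_1$ gives the morphism~$\U_p=\U_{a_\ell}\circ\cdots\circ\U_{a_1}$.
This defines a linear map
\begin{equation}
  h_{i,j}^\U\colon e_j\field Qe_i\to\Hom_X(\U_i,\U_j)=\HH^0(X,\U_i^\vee\otimes\U_j):p\mapsto\U_p.
\end{equation}
One calls~$\dv$ \emph{$\theta$-amply stable} if the representations which are not stable
have codimension at least~2 in the representation variety.
Our purpose is to give a short proof of the following result
of Belmans--Brecan--Franzen--Reineke \cite[Theorem~A]{BBFR}.

\begin{alphatheorem}
  \label{theorem:main}
  Under Assumption~\ref{assumption:standing}, suppose that~$\dv$ is $\theta$-amply stable. Then
  \begin{enumerate}
    \item each of the maps~$h_{i,j}^\U$, for~$i,j\in Q_0$, is bijective;
    \item their direct sum is an isomorphism of algebras~$h^\U\colon\field Q\to\End_X(\U)$.
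  \end{enumerate}
\end{alphatheorem}

The further hypothesis of loc.~cit., that semistability and stability agree, is not needed.
Before \cite{BBFR}, the theorem was known for thin dimension vectors with the canonical stability parameter,
by Altmann--Hille \cite[Theorem~4.3]{AH},
and for quiver flag varieties, by Craw--Ito--Karmazyn \cite[Example~2.9]{CIK}.

The only earlier proof of the general case that we know is that of \cite[\S3 and \S4.1]{BBFR}.
It frames the quiver twice, analyzes stability for the framed quiver,
and identifies the new moduli space with a fiber product of projective bundles over~$X$.
It then restores ample stability in four separate cases,
identifies sections of a line bundle with semi-invariants,
and applies the theorem of Le~Bruyn--Procesi \cite{LBP} to yet another quiver.

We need no auxiliary moduli space, no change of stability parameter,
and no theorem on generators of invariants.
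The whole argument can be seen for two consecutive arrows~$1\to2\to3$, with matrices~$A$ and~$B$.
If a polynomial map~$F(A,B)$ transforms like~$BA$ under change of basis,
then rescaling basis vectors forces
\begin{equation}
  F(A,B)_{n,m}=\sum_r c_{n,r,m}B_{n,r}A_{r,m},
\end{equation}
and permuting basis vectors forces all~$c_{n,r,m}$ to be equal. So~$F$ is a multiple of~$BA$.
Proposition~\ref{proposition:covariants} carries this out for any acyclic quiver,
and ample stability serves only to make~$F$ polynomial.

The remaining results are complements, and play no role in the proof of Theorem~\ref{theorem:main}.

\paragraph{Ample stability}
By \cite[Example~4.6]{BBFR} the theorem can fail without ample stability. In fact it always does.

\begin{alphaproposition}
  \label{proposition:converse}
  Under Assumption~\ref{assumption:standing}, suppose that~$X\neq\emptyset$
  and that~$\dv$ is not $\theta$-amply stable.
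  Then~$\Hom_X(\U_{\target(a)},\U_{\source(a)})\neq0$ for some arrow~$a$,
  and~$h^\U$ is not surjective.
\end{alphaproposition}

\paragraph{Vector fields and admissible embeddings}
As in \cite{BBFR}, two applications follow on combining Theorem~\ref{theorem:main}
with the vanishing of higher cohomology from \cite{BBFPR}.
Belmans--Petrella \cite{BP} showed that ample stability suffices for this vanishing,
and therefore for both applications.

\begin{alphacorollary}
  \label{corollary:applications}
  In the situation of Theorem~\ref{theorem:main}, suppose that~$\field$ has characteristic~$0$
  and that $\theta$-semistability and $\theta$-stability agree for~$\dv$.
  \begin{enumerate}
    \item The sequence
      \begin{equation}
        \label{equation:vector-fields}
        0\to\field\xrightarrow{\phi}\bigoplus_{i\in Q_0}e_i\field Qe_i
        \xrightarrow{\psi}\bigoplus_{a\in Q_1}e_{\target(a)}\field Qe_{\source(a)}
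        \to\HH^0(X,\tangent_X)\to0,
      \end{equation}
      with~$\phi(1)=\sum_ie_i$ and~$\psi(z)=(za-az)_{a\in Q_1}$, is exact.
      It induces an isomorphism of Lie algebras~$\hochschild^1(\field Q)\cong\HH^0(X,\tangent_X)$.
    \item The functor
      $\Phi_\U=\mathbf{R}\mathcal{H}om_{\OO_XQ}(\U,-\otimes_\field\OO_X)\colon\derived(\field Q)\to\derived(X)$
      is fully faithful.
  \end{enumerate}
\end{alphacorollary}

These are \cite[Theorems~B and~D]{BBFR} as extended in \cite{BP},
except for the statement on Lie brackets, which is \cite[Conjecture~C]{BBFR}.

\section{Quiver moduli}
\label{section:moduli}

\paragraph{The moduli space and its universal representation}
We fix notation for King's construction \cite{King}; see also \cite[\S2]{BBFPR}.
The field~$\field$ is algebraically closed, of any characteristic.
For a finite quiver~$Q=(Q_0,Q_1)$, with source and target maps~$\source$ and~$\target$,
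and a dimension vector~$\dv$, set
\begin{equation}
  \Rep=\prod_{a\in Q_1}\Mat_{d_{\target(a)}\times d_{\source(a)}}(\field),
  \qquad
  \group=\prod_{i\in Q_0}\mathrm{GL}_{d_i},
  \qquad
  (g\cdot M)_a=g_{\target(a)}M_ag_{\source(a)}^{-1}.
\end{equation}
For a path~$p=a_\ell\cdots a_1$ we write~$M_p=M_{a_\ell}\cdots M_{a_1}$.
The trivial path~$e_i$ gives the identity matrix.

Let~$\theta\colon\mathbb{Z}^{Q_0}\to\mathbb{Z}$ be linear with~$\theta(\dv)=0$.
A point of~$\Rep$ is \emph{$\theta$-stable} (resp.~\emph{$\theta$-semistable})
if~$\theta$ is negative (resp.~non-positive)
on the dimension vectors of its proper non-zero subrepresentations.
The stable points form a $\group$-invariant open subset~$\Repst$,
and the quotient map~$\pi\colon\Repst\to X=\moduli$ is a principal bundle for~$\group/\mathbb{G}_{\mathrm{m}}$.

For indivisible~$\dv$, choose integers~$n_i$ with~$\sum_in_id_i=1$, and put~$\chi(g)=\prod_i\det(g_i)^{-n_i}$.
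The scalars~$\mathbb{G}_{\mathrm{m}}\subseteq\group$ act trivially on~$\Repst\times\field^{d_i}$ for the action
\begin{equation}
  g\cdot(M,v)=(g\cdot M,\chi(g)g_iv).
\end{equation}
By definition, $\U_i$ is the descent of this bundle to~$X$,
and~$\U_a$ is the descent of~$(M,v)\mapsto(M,M_av)$.

\begin{definition}
  A \emph{covariant from~$i$ to~$j$} on~$\Rep$, or on~$\Repst$,
  is a regular map~$F$ from that variety to~$\Mat_{d_j\times d_i}(\field)$ such that
  \begin{equation}
    \label{equation:covariant}
    F(g\cdot M)=g_jF(M)g_i^{-1}\qquad\text{for all~$g\in\group$ and all~$M$.}
  \end{equation}
\end{definition}

Morphisms between descended bundles are the equivariant morphisms upstairs,
and the two factors~$\chi(g)$ cancel. Thus
\begin{equation}
  \label{equation:descent}
  \Hom_X(\U_i,\U_j)=\{\text{covariants from~$i$ to~$j$ on~$\Repst$}\},
\end{equation}
with~$\U_p$ corresponding to~$M\mapsto M_p$.

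\paragraph{Standing assumptions}
The following is in force from now on.

\begin{assumption}
  \label{assumption:standing}
  The quiver~$Q$ is acyclic, and~$\dv$ is indivisible with~$d_i\geq1$ for all~$i\in Q_0$.
\end{assumption}

Positivity of the entries is implicit in \cite[Theorem~A]{BBFR}, because~$d_i=0$ gives~$h^\U(e_i)=0$.
Remark~\ref{remark:support} describes what happens without it.

\section{Covariants and paths}
\label{section:covariants}
In this section we determine the covariants on the whole affine space~$\Rep$. Stability does not enter.

\begin{proposition}
  \label{proposition:covariants}
  The maps~$M\mapsto M_p$, for the paths~$p$ from~$i$ to~$j$,
  form a basis of the space of covariants from~$i$ to~$j$ on~$\Rep$.
\end{proposition}

We need the simplest case of the familiar decomposition of a flow into paths.

\begin{lemma}
  \label{lemma:path}
  Let~$u,v$ be vertices of an acyclic quiver,
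  and let~$\alpha_1,\ldots,\alpha_\ell$ be arrows, possibly with repetitions.
  If~$\sum_r([\target(\alpha_r)]-[\source(\alpha_r)])=[v]-[u]$
  in the free abelian group on the vertices,
  then these arrows can be ordered to form a path from~$u$ to~$v$.
\end{lemma}

\begin{proof}
  If~$\ell=0$ then~$u=v$, and we take the trivial path.
  Otherwise, by acyclicity, one of the arrows, say~$\alpha_1$, starts at a vertex where none of them ends.
  That vertex has a negative coefficient in the sum, so it is~$u$.
  The remaining terms add up to~$[v]-[\target(\alpha_1)]$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:covariants}]
  We index matrix entries by a quiver~$\widetilde{Q}$.
  Its vertices are the pairs~$(k,m)$ with~$k\in Q_0$ and~$1\leq m\leq d_k$.
  It has one arrow~$\alpha\colon(\source(a),m)\to(\target(a),n)$
  for each coordinate~$x_\alpha(M)=(M_a)_{n,m}$ on~$\Rep$.
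  Forgetting the indices maps~$\widetilde{Q}$ to~$Q$, so~$\widetilde{Q}$ is acyclic.

  For a path~$\gamma$ in~$\widetilde{Q}$ from some~$(i,m)$ to some~$(j,n)$,
  let~$x_\gamma$ be the product of the~$x_\alpha$ along~$\gamma$,
  and let~$E_\gamma\in\Mat_{d_j\times d_i}(\field)$ be the matrix unit at position~$(n,m)$.
  The rule for multiplying matrices reads
  \begin{equation}
    \label{equation:product}
    M_p=\sum_{\gamma\text{ lifts }p}x_\gamma(M)E_\gamma.
  \end{equation}
  A path in an acyclic quiver is determined by its endpoints and its set of arrows,
  so the maps~$x_\gamma E_\gamma$ are linearly independent.
  Every~$p$ has a lift, and different~$p$ have different lifts.
  Hence the covariants~$M\mapsto M_p$ are linearly independent.
  To see that they span, let~$F$ be any covariant from~$i$ to~$j$.

  \emph{Diagonal matrices.}
  A tuple of diagonal matrices in~$\group$ consists of a non-zero scalar~$z_u$
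  for each vertex~$u$ of~$\widetilde{Q}$.
  Acting with it on~$M$ multiplies~$x_\alpha(M)$ by~$z_{\target(\alpha)}/z_{\source(\alpha)}$,
  and by \eqref{equation:covariant} it multiplies~$F(M)_{n,m}$ by~$z_{(j,n)}/z_{(i,m)}$.
  So each monomial~$x_{\alpha_1}\cdots x_{\alpha_\ell}$ occurring in the entry~$F_{n,m}$
  satisfies the hypothesis of Lemma~\ref{lemma:path}, with~$u=(i,m)$ and~$v=(j,n)$.
  Therefore
  \begin{equation}
    F=\sum_\gamma c_\gamma x_\gamma E_\gamma\qquad\text{for some }c_\gamma\in\field.
  \end{equation}

  \emph{Permutation matrices.}
  A tuple~$w=(w_k)\in\group$ of permutation matrices acts on~$\widetilde{Q}$ by relabelling indices,
  and we have~$x_{w\gamma}(w\cdot M)=x_\gamma(M)$ and~$w_jE_\gamma w_i^{-1}=E_{w\gamma}$.
  So \eqref{equation:covariant} for~$g=w$ becomes
  \begin{equation}
    \sum_\gamma c_{w\gamma}x_\gamma(M)E_{w\gamma}=\sum_\gamma c_\gamma x_\gamma(M)E_{w\gamma},
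  \end{equation}
  that is, $c_{w\gamma}=c_\gamma$.
  A lift of a path~$p$ is a choice of one index at each vertex of~$p$.
  These vertices are distinct because~$Q$ is acyclic,
  so any two lifts of~$p$ differ by some~$w$.
  Thus~$c_\gamma$ takes a single value~$c_p$ on the lifts of~$p$,
  and \eqref{equation:product} gives~$F(M)=\sum_pc_pM_p$.
\end{proof}

\begin{remark}
  The quiver~$\widetilde{Q}$ is the usual abelianization of~$(Q,\dv)$, see \cite{RSW} and \cite[\S6.5]{Reineke}.
  For thin~$\dv$ we have~$\widetilde{Q}=Q$,
  and the step with diagonal matrices is essentially the toric computation of Altmann--Hille \cite{AH}.
  The permutation matrices are what carries it over to arbitrary~$\dv$.
  The statement of the proposition belongs to classical invariant theory:
  after adding an arrow from~$j$ to~$i$, it can also be extracted from the generation of invariants by traces,
  due to Le~Bruyn--Procesi \cite{LBP} in characteristic~0 and to Donkin \cite{Donkin} in general.
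  The proof above shows that acyclicity makes these theorems unnecessary.
\end{remark}

\section{Global sections}
\subsection{The endomorphism bundle}
It remains to pass from~$\Repst$ to~$\Rep$.
For line bundles this step is \cite[Lemma~3.3]{FRS}, which is the form used in \cite{BBFR},
but the rank is irrelevant.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  The complement of~$\Repst$ in the affine space~$\Rep$ has codimension at least~2.
  So the entries of a covariant on~$\Repst$ extend uniquely to polynomials on~$\Rep$,
  and \eqref{equation:covariant} continues to hold by density.
  By \eqref{equation:descent} and Proposition~\ref{proposition:covariants},
  the~$\U_p$ for the paths~$p$ from~$i$ to~$j$ are thus a basis of~$\Hom_X(\U_i,\U_j)$.
  This is~(i).

  In~$\End_X(\U)=\bigoplus_{i,j}\Hom_X(\U_i,\U_j)$
  the product~$\U_q\circ\U_p$ is~$\U_{qp}$ if the paths are composable and zero otherwise,
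  and~$\sum_i\U_{e_i}$ is the identity.
  So the bijection~$h^\U$ is a morphism of algebras, which is~(ii).
\end{proof}

\begin{remark}
  \label{remark:support}
  If~$\dv$ is allowed to have zero entries, then the paths which meet a vertex~$k$ with~$d_k=0$
  are exactly those without a lift to~$\widetilde{Q}$.
  The same proof shows that~$h^\U$ is surjective, with kernel spanned by these paths.
\end{remark}

For the converse we take the logarithmic derivative of the equation of a non-stable divisor.

\begin{proof}[Proof of Proposition~\ref{proposition:converse}]
  By hypothesis~$\Rep\setminus\Repst$ has an irreducible component~$\{f=0\}$, with~$f$ an irreducible polynomial.
  The connected group~$\group$ preserves this component, so it acts on~$f$ by scalars.
  Hence~$\mathrm{d}f/f$ is a $\group$-invariant regular 1-form on~$\Repst$.
  It is non-zero, as~$f$ is neither constant nor a proper power.
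  We can write it uniquely as
  \begin{equation}
    \mathrm{d}f/f=\sum_{a\in Q_1}\tr(F_a(M)\,\mathrm{d}M_a),
    \qquad F_a\colon\Repst\to\Mat_{d_{\source(a)}\times d_{\target(a)}}(\field).
  \end{equation}
  Invariance says that~$F_a(g\cdot M)=g_{\source(a)}F_a(M)g_{\target(a)}^{-1}$.
  By \eqref{equation:descent}, some~$F_a$ is therefore a non-zero morphism~$\U_{\target(a)}\to\U_{\source(a)}$.
  But~$Q$ is acyclic, so there is no path from~$\target(a)$ to~$\source(a)$.
\end{proof}

\subsection{The tangent bundle}
From here on we work under the hypotheses of Corollary~\ref{corollary:applications},
and we use one external result.
It is \cite[Theorem~A]{BBFPR}, where strong ample stability is assumed,
combined with \cite[Theorem~A]{BP}, which weakens that assumption.

\begin{theorem}[Cohomology vanishing]
  \label{theorem:vanishing}
  Suppose that~$\field$ has characteristic~$0$, that~$\dv$ is $\theta$-amply stable,
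  and that~$\theta(\mathbf{e})\neq0$ for every proper non-zero subdimension vector~$\mathbf{e}$ of~$\dv$.
  Then~$\HH^{\geq1}(X,\U_i^\vee\otimes\U_j)=0$ for all~$i,j\in Q_0$.
\end{theorem}

The last hypothesis can be arranged without changing~$X$ or~$\U$.
Indeed, as~$\dv$ is indivisible, there is an integral linear form~$\eta$
which vanishes on~$\dv$ but on none of these~$\mathbf{e}$.
For~$N\gg0$ the same holds for~$\theta'=N\theta+\eta$,
and~$\theta'(\mathbf{e})$ has the sign of~$\theta(\mathbf{e})$ whenever the latter is non-zero.
So $\theta$-stable implies $\theta'$-stable, which implies $\theta$-semistable,
and the two stable loci coincide.

\begin{proof}[Proof of Corollary~\ref{corollary:applications}(i)]
  Put~$\mathcal{E}=\bigoplus_i\U_i^\vee\otimes\U_i$.
  The tangent sequence of the principal bundle~$\pi$ descends to the well-known exact sequence (see, e.g., \cite{BF})
  \begin{equation}
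    0\to\mathcal{E}/\OO_X\to\bigoplus_{a\in Q_1}\U_{\source(a)}^\vee\otimes\U_{\target(a)}\to\tangent_X\to0,
  \end{equation}
  whose first map is the infinitesimal action~$(z_i)_i\mapsto(z_{\target(a)}\U_a-\U_az_{\source(a)})_a$.
  In characteristic~0 the trace gives a splitting~$\mathcal{E}\cong\OO_X\oplus\mathcal{E}/\OO_X$.
  We have~$\HH^0(X,\OO_X)=\field$, as~$X$ is projective and irreducible.
  So~$\HH^0(X,\mathcal{E}/\OO_X)=\HH^0(X,\mathcal{E})/\field$,
  and~$\HH^1(X,\mathcal{E}/\OO_X)=0$ by Theorem~\ref{theorem:vanishing}.
  Taking global sections and applying Theorem~\ref{theorem:main} gives \eqref{equation:vector-fields}.

  Via~$\delta\mapsto(\delta(a))_a$,
  the target of~$\psi$ is the Lie algebra of derivations of~$\field Q$ which kill every~$e_i$,
  and the image of~$\psi$ consists of the inner derivations among them.
  Any derivation~$\delta$ kills the~$e_i$ after subtracting the inner derivation~$[\sum_i\delta(e_i)e_i,-]$.
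  So the cokernel of~$\psi$ is~$\hochschild^1(\field Q)$, as in \cite[\S1.6]{Happel},
  with Gerstenhaber bracket induced by the commutator.

  Extend the notation~$M_p$ linearly in~$p$.
  The image of~$\delta$ in~$\HH^0(X,\tangent_X)$ is the descent of
  the invariant vector field~$\xi_\delta$ on~$\Rep$ whose value at~$M$ is~$(M_{\delta(a)})_a$.
  Letting~$\xi_\delta$ differentiate matrices entrywise,
  the Leibniz rule gives~$\xi_\delta(M_p)=M_{\delta(p)}$ for every path~$p$.
  Hence
  \begin{equation}
    [\xi_\delta,\xi_\epsilon](M_a)=M_{\delta(\epsilon(a))}-M_{\epsilon(\delta(a))}=\xi_{[\delta,\epsilon]}(M_a)
  \end{equation}
  for all~$a\in Q_1$, so that~$[\xi_\delta,\xi_\epsilon]=\xi_{[\delta,\epsilon]}$.
  Descent along~$\pi$ preserves brackets, which finishes the proof.
\end{proof}

\section{The admissible embedding}
The deduction follows \cite[\S5]{BBFR}: one tests the functor on indecomposable projectives.

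\begin{proof}[Proof of Corollary~\ref{corollary:applications}(ii)]
  The functor~$-\otimes^{\mathbf{L}}_{\field Q}\U\colon\derived(\field Q^{\mathrm{op}})\to\derived(X)$
  sends the projective right module~$e_i\field Q$ to~$\U_i$.
  On~$\Hom(e_i\field Q,e_j\field Q)=e_j\field Qe_i$ it induces~$h_{i,j}^\U$,
  which is bijective by Theorem~\ref{theorem:main}.
  The higher extensions between these objects vanish on both sides,
  by projectivity and by Theorem~\ref{theorem:vanishing}.
  The~$e_i\field Q$ generate~$\derived(\field Q^{\mathrm{op}})$ under shifts and cones,
  so the functor is fully faithful.
  By the tensor-Hom adjunction we have, naturally in~$V\in\derived(\field Q)$,
  \begin{equation}
    \Phi_\U(V)\cong
    \mathbf{R}\mathcal{H}om_{\OO_X}\bigl(\Hom_\field(V,\field)\otimes^{\mathbf{L}}_{\field Q}\U,\OO_X\bigr).
  \end{equation}
  Both dualities are anti-equivalences, so~$\Phi_\U$ is fully faithful too.
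\end{proof}

\end{document}
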